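\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\nacc}{nacc}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cf}{cf}
\newcommand{\subs}{\subseteq}
\numberwithin{equation}{section}

\begin{document}
\title[Coloring theorems without walks]{Successors of singular cardinals and coloring theorems without walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{square-brackets partition relations, scales, club-guessing, successor of singular cardinal}
\subjclass{03E02}
\begin{abstract}
In this paper, we give a short proof of the coloring theorem of Eisworth and Shelah for successors of singular cardinals of countable cofinality. The proof uses neither minimal walks nor elementary submodels, and it yields a stronger conclusion for the same ideal.
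\end{abstract}
\maketitle

\section{Introduction}

In this paper, we revisit the main theorem of Eisworth and Shelah~\cite{819}, and show that it follows from the definition of a scale by counting arguments.

Recall that the negative square-brackets relation
\begin{equation}
\label{sq}
\lambda\nrightarrow[\lambda]^2_\kappa
\end{equation}
of Erd\H{o}s, Hajnal, and Rado~\cite{ehr} holds when some coloring of $[\lambda]^2$ with $\kappa$ colors uses all of them on the pairs from each subset of $\lambda$ of size $\lambda$. For $\lambda=\mu^+$ with $\mu$ singular of countable cofinality, Theorem~4 of~\cite{819} approximates the case $\kappa=\lambda$ of~(\ref{sq}). It starts from a well-formed club system with its associated ideal $\id_p(\bar C,\bar I)$ (see Section~2), and provides a coloring $c:[\lambda]^2\rightarrow\lambda$ with the following property. Whenever $\langle t_\alpha:\alpha<\lambda\rangle$ lists pairwise disjoint finite subsets of $\lambda$ and $A\subs\lambda$ is unbounded, $\id_p(\bar C,\bar I)$-almost every $\gamma<\lambda$ satisfies
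\begin{equation}
\label{ES}
(\exists\alpha<\lambda)(\exists\beta\in A)(\forall\epsilon\in t_\alpha)\,[c(\epsilon,\beta)=\gamma].
\end{equation}

The proof in~\cite{819} extends Eisworth's work~\cite{nsbpr} on uncountable cofinality. It builds a generalized $C$-sequence by a transfinite closure process, develops parameterized walks along it, and uses elementary submodels to make these walks stop at the right place. Eisworth later replaced the single ordinal $\beta$ in~(\ref{ES}) by a finite set, first by changing the kind of club-guessing~\cite{apal}, and then by changing the ideals $\bar I$~\cite{ideal}. Both of those proofs retain the generalized $C$-sequences, the walks, and the submodels.

Our observation is that the walks can be omitted. Their job is to travel from $\beta$ to an ordinal whose ladders contain the pieces of a given club $C_\delta$. But there are at most $\mu$ ordinals $\delta$ below $\beta$, so a single $\omega$-sequence of small subsets of $\beta$ can absorb all but finitely many pieces of every such $C_\delta$. One step down from $\beta$ then suffices. There is no longer any need to recognize where to stop, and this reduces what we require of the scale as well. The resulting proof consists of Lemma~\ref{scalelemma}, Corollary~\ref{clubcor}, Lemma~\ref{absorb}, and Theorem~\ref{mainthm}. It allows finite sets on both sides while keeping the ideal of~\cite{819}. Our coloring differs from the one in~\cite{819}, so we add in Section~4 a short proof that their particular coloring also satisfies~(\ref{ES}).

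Several ingredients are borrowed. Colorings of the form $\min(F^n_\beta\setminus\alpha)$, with $n$ computed from $\alpha$ and $\beta$, go back to the work of Todor\v{c}evi\'c on $\omega_1$~\cite{minimal}, where the sets $F^n_\beta$ are finite. From~\cite{819} we take the idea of letting a scale select a parameter (in the form used in~\cite{ideal}), and the idea of playing the size of a set against the cofinality of one of its points. Finally, Lemma~\ref{scalelemma} and its corollary are a version of Shelah's argument for $\Pr_1(\mu^+,\mu^+,\cf(\mu),\cf(\mu))$ (Conclusion~4.1 in Chapter~II of~\cite{cardarith}). We prove them in full, using explicit sets of witnesses where~\cite{819} uses Skolem hulls.

We turn now to notation and to the facts about scales. Throughout, $\mu$ is a singular cardinal of countable cofinality and $\lambda=\mu^+$. The quantifier $\forall^*i$ means ``for all but finitely many $i<\omega$'', and $f<^*g$ means $(\forall^*i)[f(i)<g(i)]$.

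\begin{definition}
A \emph{scale for $\mu$} consists of an increasing sequence $\langle\mu_i:i<\omega\rangle$ of uncountable regular cardinals with supremum $\mu$, together with a sequence $\langle f_\alpha:\alpha<\lambda\rangle$ that is increasing and cofinal in $(\prod_{i<\omega}\mu_i,<^*)$.
\end{definition}

Scales exist by a theorem of Shelah (Chapter~II of~\cite{cardarith}), and a scale is among the data of the theorem in~\cite{819}. We fix one, and for $\alpha\leq\beta<\lambda$ we set
\begin{equation}
\Gamma(\alpha,\beta)=\sup\{i<\omega:f_\beta(i)\leq f_\alpha(i)\}.
\end{equation}
This is a natural number if $\alpha<\beta$, and it is $\omega$ if $\alpha=\beta$. For a non-empty finite $t\subs\lambda$, let
\begin{equation}
g_t(i)=\min\{f_\epsilon(i):\epsilon\in t\}.
\end{equation}

By a \emph{block family} we mean a set $T$ of $\lambda$ pairwise disjoint non-empty finite subsets of $\lambda$. For $\eta<\lambda$, let $T^\eta=\{t\in T:\eta<\min(t)\}$. This set is non-empty, as at most $\mu$ members of $T$ meet $\eta+1$. Moreover,
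\begin{equation}
\label{dominate}
\text{for every $h\in\textstyle\prod_{i<\omega}\mu_i$ there is a $t\in T^\eta$ with $h<^*g_t$,}
\end{equation}
because we can choose $\xi\geq\eta$ with $h<^*f_\xi$ and take any $t\in T^\xi$.

\begin{lemma}
\label{scalelemma}
For $i<\omega$, let $T_i$ be a set of non-empty finite subsets of $\lambda$, and suppose $(\forall^*i)[\sup\{g_t(i):t\in T_i\}=\mu_i]$. Then there is a $\rho<\lambda$ such that for every finite $u\subs[\rho,\lambda)$,
\begin{equation}
(\forall^*i)(\exists t\in T_i)\,[t\subs\rho\text{ and $\Gamma$ has constant value $i$ on $t\times u$}].
\end{equation}
\end{lemma}
\begin{proof}
Only $\mu_i$ members of $T_i$ are needed to witness the hypothesis at $i$, so we may assume $|T_i|\leq\mu_i$ for all $i$. Define
\begin{equation}
h(j)=\sup\{f_\epsilon(j):\epsilon\in t\in T_i\text{ for some $t$ and some }i<j\}.
\end{equation}
This is a supremum of fewer than $\mu_j$ ordinals below $\mu_j$, and so $h(j)<\mu_j$. Choose $\rho<\lambda$ so large that $h<^*f_\rho$ and every member of $\bigcup_{i<\omega}T_i$ is a subset of $\rho$.

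Let $u\subs[\rho,\lambda)$ be finite. If $i$ is large enough, then $h(j)<f_\beta(j)$ for all $j>i$ and $\beta\in u$, and the hypothesis gives a $t\in T_i$ with $f_\beta(i)\leq g_t(i)$ for all $\beta\in u$. For $\epsilon\in t$ and $\beta\in u$ we then have
\begin{equation}
f_\beta(i)\leq f_\epsilon(i),\quad\text{while}\quad f_\epsilon(j)\leq h(j)<f_\beta(j)\text{ for all }j>i.
\end{equation}
Thus $\Gamma(\epsilon,\beta)=i$.
\end{proof}

\begin{corollary}
\label{clubcor}
For every block family $T$ there is a club $E\subs\lambda$ such that whenever $\eta<\gamma\in E$ and $u\subs[\gamma,\lambda)$ is finite,
\begin{equation}
(\forall^*i)(\exists t\in T)\,[t\subs(\eta,\gamma)\text{ and $\Gamma$ has constant value $i$ on $t\times u$}].
\end{equation}
\end{corollary}
\begin{proof}
Given $\eta<\lambda$, let $h(i)$ be $\sup\{g_t(i):t\in T^\eta\}$ if this is less than $\mu_i$, and $0$ otherwise. By~(\ref{dominate}), the first case occurs only finitely often. Hence Lemma~\ref{scalelemma} applies with every $T_i$ equal to $T^\eta$, and gives an ordinal $\rho(\eta)$. Let $E$ be the set of $\gamma<\lambda$ closed under the map $\eta\mapsto\rho(\eta)$.
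\end{proof}

\section{Club-Guessing}

In this section we recall the hypothesis of the theorem from Section~2 of~\cite{819}, and define the sets that take the place of walks. Let $S$ be a stationary subset of $\{\delta<\lambda:\cf(\delta)=\aleph_0\}$. An \emph{$S$-club system} is a sequence $\bar C=\langle C_\delta:\delta\in S\rangle$ with each $C_\delta$ club in $\delta$. (In~\cite{819} a non-stationary set of indices may be omitted. In that case we remove it from $S$, which does not affect the ideal below.) As usual, $\acc(C)=\{\gamma\in C:\gamma=\sup(C\cap\gamma)\}$ and $\nacc(C)=C\setminus\acc(C)$.

\begin{definition}
\label{wf}
An $S$-club system $\bar C$ is \emph{well-formed} if there are an increasing sequence $\langle\theta_n:n<\omega\rangle$ of infinite regular cardinals cofinal in $\mu$, and for each $\delta\in S$ an increasing sequence $\langle\delta_n:n<\omega\rangle$ cofinal in $\delta$, such that the sets
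\begin{equation}
J^0_\delta=[0,\delta_0],\qquad J^{n+1}_\delta=(\delta_n,\delta_{n+1}],\qquad X^n_\delta=\nacc(C_\delta)\cap J^n_\delta
\end{equation}
satisfy the following:
\begin{enumerate}
\item $|C_\delta\cap J^n_\delta|\leq\theta_n$,
\medskip
\item $\cf(\gamma)>\theta_n$ for every $\gamma\in X^n_\delta$, and
\medskip
\item for each club $E\subs\lambda$, stationarily many $\delta\in S$ have $E\cap X^n_\delta\neq\emptyset$ for all $n$.
\end{enumerate}
\end{definition}

\begin{definition}
Given such a system, let $I_\delta$ be the ideal on $C_\delta$ generated by $\acc(C_\delta)$, the bounded subsets of $C_\delta$, and the sets $\{\gamma\in C_\delta:\cf(\gamma)<\tau\}$ for $\tau<\mu$. Let $\bar I=\langle I_\delta:\delta\in S\rangle$. A set $B\subs\lambda$ belongs to $\id_p(\bar C,\bar I)$ if there is a club $E\subs\lambda$ with $B\cap E\cap C_\delta\in I_\delta$ for all $\delta\in S\cap E$.
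\end{definition}

Each $X^n_\delta$ is bounded in $\delta$, and their union is $\nacc(C_\delta)$. To prove $B\in\id_p(\bar C,\bar I)$, it therefore suffices to find a club $E$ such that
\begin{equation}
\label{criterion}
(\forall\delta\in S\cap E)(\forall^*n)\,[B\cap E\cap X^n_\delta=\emptyset].
\end{equation}

As in Theorem~4 of~\cite{819}, we assume from now on that a well-formed $\bar C$ is given. Condition~(3) makes the ideal proper, but it plays no part in our proofs.

\begin{lemma}
\label{absorb}
There are sets $F^n_\beta\subs\beta$ (for $\beta<\lambda$ and $n<\omega$) such that $|F^n_\beta|\leq\theta_n$ and
\begin{equation}
\delta\in S\cap\beta\Longrightarrow(\forall^*n)\,[X^n_\delta\subs F^n_\beta].
\end{equation}
\end{lemma}
\begin{proof}
Fix an injection $r_\beta:\beta\rightarrow\mu$, and let
\begin{equation}
F^n_\beta=\bigcup\{X^n_\delta:\delta\in S\cap\beta\text{ and }r_\beta(\delta)<\theta_n\}.
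\end{equation}
This is a union of at most $\theta_n$ sets of size at most $\theta_n$, and any given $r_\beta(\delta)$ is below $\theta_n$ for all large $n$.
\end{proof}

\section{The main theorem}

The coloring depends on the following objects:
\begin{itemize}
\item the function $\Gamma$ obtained from our scale,
\medskip
\item the sets $F^n_\beta$ obtained from $\bar C$ in Lemma~\ref{absorb}, and
\medskip
\item a function $b:\omega\rightarrow\omega$ taking each value unboundedly often.
\end{itemize}

\begin{definition}
For $\alpha<\beta<\lambda$, let
\begin{equation}
c(\alpha,\beta)=\min\bigl((F^n_\beta\cup\{\beta\})\setminus\alpha\bigr),\quad\text{where }n=b(\Gamma(\alpha,\beta)).
\end{equation}
\end{definition}

In words, the scale picks one of the countably many sets attached to $\beta$, and the color is the first point of that set at or above $\alpha$.

\begin{theorem}
\label{mainthm}
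Let $T$ and $U$ be block families. Then for $\id_p(\bar C,\bar I)$-almost all $\gamma<\lambda$, there are $t\in T$ and $u\in U$ such that $t\subs\gamma<\min(u)$ and
\begin{equation}
c(\epsilon,\beta)=\gamma\text{ for all $\epsilon\in t$ and $\beta\in u$.}
\end{equation}
\end{theorem}
\begin{proof}
Let $B$ be the set of $\gamma<\lambda$ for which there are no such $t$ and $u$, and let $E$ be the club given by Corollary~\ref{clubcor} for $T$. We verify~(\ref{criterion}).

Given $\delta\in S$, choose $u\in U$ with $\delta<\min(u)$. Since $u$ is finite, all sufficiently large $n$ satisfy
\begin{equation}
\label{inside}
X^n_\delta\subs F^n_\beta\text{ for every }\beta\in u.
\end{equation}
Fix such an $n$ and let $\gamma\in E\cap X^n_\delta$. We must show $\gamma\notin B$.

The set $F=\bigcup_{\beta\in u}F^n_\beta$ has size at most $\theta_n<\cf(\gamma)$, and so $\eta=\sup(F\cap\gamma)$ is less than $\gamma$. Together with~(\ref{inside}), this gives
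\begin{equation}
\label{step}
\min(F^n_\beta\setminus\epsilon)=\gamma\text{ whenever $\eta<\epsilon<\gamma$ and $\beta\in u$.}
\end{equation}
Since $\gamma\in E$, we can find an $i$ with $b(i)=n$ and a $t\in T$ such that $t\subs(\eta,\gamma)$ and $\Gamma$ has constant value $i$ on $t\times u$. By~(\ref{step}), $c$ has constant value $\gamma$ on $t\times u$, and so $\gamma\notin B$.
\end{proof}

To obtain~(\ref{ES}), take $T=\{t_\alpha:\alpha<\lambda\}$ and $U=\{\{\beta\}:\beta\in A\}$. (If some $t_\alpha$ is empty, then~(\ref{ES}) holds vacuously.) This completes the proof of the Eisworth--Shelah coloring theorem.

\section{Parameterized Walks}

Theorem~4 of~\cite{819} is stated for one particular coloring, although the applications there use only property~(\ref{ES}). In this section we show that Lemma~\ref{scalelemma} handles that coloring too, without the elementary submodels or the settled walks of~\cite{819}. Nothing here is needed elsewhere in the paper.

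The coloring depends on a list $\langle s_i:i<\omega\rangle$ in which each finite sequence of natural numbers occurs infinitely often, and on a \emph{generalized $C$-sequence swallowing $\bar C$}. The latter is a family $\langle e^n_\alpha:\alpha<\lambda,\ n<\omega\rangle$ such that
\begin{itemize}
\item $e^n_\alpha$ is club in $\alpha$ and $e^n_\alpha\subs e^{n+1}_\alpha$,
\medskip
\item $|e^n_\alpha|\leq\cf(\alpha)+\theta_n+\aleph_1$, and
\medskip
\item $C_\delta\cap J^n_\delta\subs e^n_\alpha$ whenever $\delta\in S\cap e^n_\alpha$.
\end{itemize}

\begin{definition}[{\cite[Definition~4.1]{819}}]
Let $\alpha<\beta<\lambda$, and let $s$ be a finite sequence of natural numbers, which we extend by zeros. The \emph{$s$-walk from $\beta$ to $\alpha$} starts with $\beta_0=\beta$, and continues with $\beta_{\ell+1}=\min(e^{s(\ell)}_{\beta_\ell}\setminus\alpha)$ until it reaches $\alpha$. We let $d(\alpha,\beta)$ be the first term $\xi$ of the $s_{\Gamma(\alpha,\beta)}$-walk from $\beta$ to $\alpha$ with $\Gamma(\alpha,\xi)\neq\Gamma(\alpha,\beta)$.
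\end{definition}

The stopping rule requires us to control one more coordinate of the scale. The first step of the next proof is the argument of Lemma~7 in~\cite{nsbpr}.

\begin{lemma}
\label{stop}
For every block family $T$ there is a club $E\subs\lambda$ with the following property. If $\eta<\gamma<\delta$ with $\gamma,\delta\in E$, and $u\subs[\delta,\lambda)$ is finite, then for all large $i$ there is a $t\in T$ such that $t\subs(\eta,\gamma)$ and
\begin{equation}
\Gamma(\epsilon,\beta)=i<\Gamma(\epsilon,\gamma)\text{ for all $\epsilon\in t$ and $\beta\in u$.}
\end{equation}
\end{lemma}
\begin{proof}
For each $\eta<\lambda$, we have
\begin{equation}
\label{pairs}
(\forall^*i)(\forall p<\mu_i)(\forall q<\mu_{i+1})(\exists t\in T^\eta)\,[p\leq g_t(i)\text{ and }q\leq g_t(i+1)].
\end{equation}
Otherwise there are counterexamples $(p_i,q_i)$ for infinitely many $i$, and a function $h\in\prod_{i<\omega}\mu_i$ with $p_i\leq h(i)$ and $q_i\leq h(i+1)$ for all these $i$ contradicts~(\ref{dominate}). There are only $\mu$ triples $(i,p,q)$, so the witnesses in~(\ref{pairs}) can all be taken to be subsets of a single $\sigma(\eta)<\lambda$.

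It follows that if $\sigma(\eta)\leq\gamma<\lambda$, then Lemma~\ref{scalelemma} applies to the sets
\begin{equation}
T_i=\{t\in T:t\subs(\eta,\gamma)\text{ and }f_\gamma(i+1)\leq g_t(i+1)\}
\end{equation}
and gives an ordinal $\rho(\eta,\gamma)$. Since $\epsilon\in t\in T_i$ implies $\Gamma(\epsilon,\gamma)>i$, we may take $E$ to be the set of ordinals below $\lambda$ closed under $\sigma$ and $\rho$.
\end{proof}

\begin{theorem}
The coloring $d$ has property~$(\ref{ES})$.
\end{theorem}
\begin{proof}
As before, we may assume that $T=\{t_\alpha:\alpha<\lambda\}$ is a block family. Let $E$ be as in Lemma~\ref{stop}, fix $\delta\in S\cap E$, and choose $\beta\in A$ above $\delta$. Let
\begin{equation}
\beta=\beta_0>\dots>\beta_k>\beta_{k+1}=\delta
\end{equation}
be the walk from $\beta$ to $\delta$ determined by the empty sequence. For $\ell<k$ the closed set $e^0_{\beta_\ell}$ omits $\delta$, so there is an $\eta_0<\delta$ such that none of these $k$ sets meets $(\eta_0,\delta)$.

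Let $n$ be so large that $J^n_\delta$ lies above $\eta_0$ and $\cf(\beta_k)+\aleph_1\leq\theta_n$. By~(\ref{criterion}), it suffices to show that every $\gamma\in E\cap X^n_\delta$ satisfies~(\ref{ES}) for $d$.

Since $\delta\in e^0_{\beta_k}\subs e^n_{\beta_k}$, we have $\gamma\in e^n_{\beta_k}$. Also $|e^n_{\beta_k}|\leq\theta_n<\cf(\gamma)$, and so
\begin{equation}
\eta=\max\{\eta_0,\sup(e^n_{\beta_k}\cap\gamma)\}<\gamma.
\end{equation}
Let $s$ consist of $k$ zeros followed by $n$. For every $\epsilon\in(\eta,\gamma)$, the $s$-walk from $\beta$ to $\epsilon$ begins with $\beta_0,\dots,\beta_k,\gamma$. Apply Lemma~\ref{stop} to $u=\{\beta_0,\dots,\beta_k\}$ and a large $i$ with $s_i=s$. For each $\epsilon$ in the resulting set $t$, the value $d(\epsilon,\beta)$ is computed from the $s$-walk, and $\Gamma(\epsilon,\cdot)$ first changes along this walk at $\gamma$. Thus $d(\epsilon,\beta)=\gamma$.
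\end{proof}

\section{Conclusions}

We finish with the consequence of Theorem~\ref{mainthm} for partition relations. An ideal on $\lambda$ is \emph{weakly $\kappa$-saturated} if there is no partition of $\lambda$ into $\kappa$ sets that all lie outside the ideal.

\begin{theorem}
\label{partition}
Suppose $\id_p(\bar C,\bar I)$ is not weakly $\kappa$-saturated. Then there is a $c^*:[\lambda]^2\rightarrow\kappa$ such that for all block families $T$ and $U$ and every $\varsigma<\kappa$, there are $t\in T$ and $u\in U$ with $\max(t)<\min(u)$ such that $c^*$ has constant value $\varsigma$ on $t\times u$. In particular, $\lambda\nrightarrow[\lambda]^2_\kappa$.
\end{theorem}
\begin{proof}
Choose $\pi:\lambda\rightarrow\kappa$ with no fiber in $\id_p(\bar C,\bar I)$, and let $c^*=\pi\circ c$. Given $T$, $U$, and $\varsigma$, some $\gamma\in\pi^{-1}(\{\varsigma\})$ satisfies the conclusion of Theorem~\ref{mainthm}, and the corresponding $t$ and $u$ are as required.
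\end{proof}

For families of singletons, this is Theorem~5 of~\cite{819}. Taking $T=U$ gives Shelah's principle $\Pr_1(\lambda,\lambda,\kappa,\aleph_0)$. That principle is known to be equivalent to $\lambda\nrightarrow[\lambda]^2_\kappa$ for our $\lambda$, by a theorem of Rinot~\cite[Theorem~1]{rinot} which builds on further work of Eisworth and again uses walks. Under the hypothesis of Theorem~\ref{partition}, it comes directly from the coloring~$c$.

\end{document}
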